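\documentclass[conference,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\pep}{\mathrm{pep}}
\newcommand{\rcu}{\mathrm{rcu}}
\newcommand{\rcuss}{\mathrm{rcu}_s^{*}}
\newcommand{\rcuhat}{\widehat{\mathrm{rcu}}_s^{*}}
\newcommand{\rh}{\hat{\rho}}
\newcommand{\Pt}{\widetilde{P}_s}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\Xv}{\boldsymbol{X}}
\newcommand{\Yv}{\boldsymbol{Y}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}

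\begin{document}

\title{The Saddlepoint Approximation by Linear Interpolation:\\
A Short Proof for Fixed and Varying Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the saddlepoint
approximation theorem of Scarlett, Martinez and Guill\'en i F\`abregas for
the random-coding union bound. Both parts of the theorem are deduced, by
linear interpolation, from one local limit estimate for a triangular
function. That estimate follows from dominated convergence, and it covers
lattice and non-lattice variables together. The rate may vary arbitrarily
with the block length, and no Edgeworth expansion or division into rate
regimes is needed. The limit in the theorem is obtained exactly as published.
The inequality is obtained with a corrected lattice span, and a
counterexample shows that it is false without a correction.
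\end{abstract}

\section{Introduction}

We study i.i.d.\ random coding with input distribution $Q$ over a discrete
memoryless channel $W(y|x)$. For block length $n$ and $M=e^{nR}$ messages,
the random-coding union (RCU) bound \cite{PPV} on the error probability is
\begin{equation}
  \rcu(n,M)\triangleq\EE\big[\min\{1,(M-1)\,\pep(\Xv,\Yv)\}\big],\qquad
  \pep(\xv,\yv)\triangleq\PP\big[W^n(\yv|\overline{\Xv})\ge W^n(\yv|\xv)\big],
\end{equation}
where $(\Xv,\Yv)\sim Q^n\times W^n$ and $\overline{\Xv}\sim Q^n$.

In \cite[Thm.~1]{Source}, Scarlett, Martinez and Guill\'en i F\`abregas bound
$\rcu$ asymptotically by a simpler quantity $\rcuss$, and approximate
$\rcuss$ to within a factor $1+o(1)$ by a single-letter formula. Since the
rate may depend on $n$, the result covers error exponents, moderate
deviations and second-order rates. Their proof, completed in \cite{Journal},
has three components:
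\begin{enumerate}
  \item an Edgeworth expansion, whose three terms are compared in five rate
        regimes, with a separate analysis for lattice variables;
  \item two local limit theorems, taken from the literature, to bound $\pep$;
  \item a lemma on atypical outputs, refining one proved in \cite{Prefactor}
        by the method of types.
\end{enumerate}
Honda \cite{Honda15,Honda17} later used bivariate limit theorems to obtain
sharper asymptotics, but only at fixed rates. Expansions based on Laplace
inversion are given in \cite{FontSegura}, and expansions for
parameter-dependent distributions in \cite{Lancho}.

The proof below keeps the two changes of measure used in \cite{Source}, which
go back to \cite{BahadurRao} and \cite[Sec.~3.4.5]{Thesis}, as well as the
restriction to typical outputs. The Edgeworth expansions and both local limit
theorems are replaced by Lemma~\ref{lem:local}, which is proved in full. The
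five regimes are replaced by one observation: at every rate, the function
being averaged is unimodal, with a maximum within $O(\log n)$ of the mean.
The only outside tools are Fourier inversion, dominated convergence and
Hoeffding's inequality.

Lemma~\ref{lem:local} is a form of the classical local limit theorems of
Gnedenko, Shepp and Stone (see \cite{Feller,Stone}). The device of smoothing
with a kernel whose Fourier transform vanishes on the dual lattice is also
known \cite[Sec.~XVI.4]{Feller}, \cite{Bobkov}. We choose the triangular
kernel because its transform is integrable and its translates perform linear
interpolation.

Honda \cite[Sec.~II]{Honda15} remarked that the proof of
\cite[Lemma~1]{Source} uses an incorrect lattice span. We use the conditional
span, as he does, and show in Section~\ref{sec:constant} that the issue
affects the statement of the theorem as well as its proof.

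\section{Preliminary Definitions and Results}

The alphabets are finite, and outputs of probability zero under $Q\times W$
are discarded. We fix $Q$ and $s>0$, and often suppress them in the notation.
The $N(\mu,\sigma^2)$ density is written $\phi(z;\mu,\sigma^2)$.

\subsubsection{Information Density and Tilting}

On the set $\Ac\triangleq\{(x,y):Q(x)W(y|x)>0\}$, let
\begin{equation}
  i_s(x,y)\triangleq\log\frac{W(y|x)^s}{\sum_{x'}Q(x')W(y|x')^s},\qquad
  \Pt(x|y)\triangleq Q(x)e^{i_s(x,y)},
\end{equation}
and let $i_s^n(\xv,\yv)\triangleq\sum_{l=1}^n i_s(x_l,y_l)$. Extended by zero
outside $\Ac$, each $\Pt(\cdot|y)$ is a probability distribution. Let $V(y)$
be the variance of $i_s(\cdot,y)$ under it.

Gallager's function \cite[Ch.~5]{Gallager} is
$E_0(\rho)\triangleq-\log\EE[e^{-\rho i_s(X,Y)}]$, where
$(X,Y)\sim Q\times W$. Let $\rh$ maximize $E_0(\rho)-\rho R$ over $[0,1]$,
and let $\hat E$ be the maximum. The tilted distribution on $\Ac$ is
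\begin{equation}
  P^*(x,y)\triangleq Q(x)W(y|x)e^{E_0(\rh)-\rh\, i_s(x,y)}. \label{eq:Pstar}
\end{equation}
A star on $\PP$, $\EE$ or $\var$ means that the input-output pairs are
i.i.d.\ with law $P^*$. We set
\begin{equation}
  c_1\triangleq R-E_0'(\rh)=R-\EE^*[i_s(X,Y)],\qquad
  c_2\triangleq-E_0''(\rh)=\var^*[i_s(X,Y)],\qquad
  c_3\triangleq\EE^*[V(Y)]. \label{eq:c}
\end{equation}
The derivative of $E_0(\rho)-\rho R$ at its maximizer is $-c_1$, and so
\begin{equation}
  c_1>0\implies\rh=0,\qquad c_1<0\implies\rh=1. \label{eq:kkt}
\end{equation}

\subsubsection{Non-Singularity and Spans}

Two sets of differences play a role:
\begin{align}
  \Dc_1&\triangleq\{i_s(x,y)-i_s(x',y'):(x,y),(x',y')\in\Ac\},\\
  \Dc_2&\triangleq\{i_s(x,y)-i_s(x',y):(x,y),(x',y)\in\Ac\}.
\end{align}
The pair $(Q,W)$ is \emph{non-singular} \cite{AltugWagner,Source} if $\Dc_2$
has a non-zero element, that is, if $V(y)>0$ for some $y$. We assume this
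throughout. Since $\rh\in[0,1]$, there is a $\kappa_0>0$, independent of $R$,
such that $P^*\ge\kappa_0$ on $\Ac$. Hence $c_2$ and $c_3$ lie between
positive constants that do not depend on $R$.

Let $\Dc\subset\RR$ be a finite set with a non-zero element. The additive
group it generates either equals $a\ZZ$ for some $a>0$ or is dense. We put
$\spn(\Dc)=a$ in the first case and $\spn(\Dc)=0$ in the second, and define
\begin{equation}
  h\triangleq\spn(\Dc_1),\qquad h_c\triangleq\spn(\Dc_2),\qquad
  \Psi(a)\triangleq\frac{a}{1-e^{-a}},\qquad\Psi(0)\triangleq1.
\end{equation}
Thus $h>0$ exactly when $i_s(X,Y)$ is a lattice variable, and $h$ is then its
span. In that case $nR-i_s^n(\Xv,\Yv)$ takes values in a single translate of
$h\ZZ$, which we call $\Lc_n$.

\subsubsection{Hoeffding's Inequality}

Consider a sum of $n$ independent variables, each confined to an interval of
length $\ell$. It exceeds its mean by $\tau>0$ or more with probability at
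most $e^{-2\tau^2/(n\ell^2)}$, and the same bound holds for the lower tail
\cite{Hoeffding}.

\section{Main Result}

Given a constant $\psi>0$, let
\begin{equation}
  g_n\triangleq\frac{\sqrt{2\pi nc_3}}{\psi},\qquad
  F(z)\triangleq e^{-\rh z}\min\{1,e^z/g_n\}.
\end{equation}
The refined bound and its saddlepoint approximation are
\begin{equation}
  \rcuss(n,M)\triangleq
  \EE\Big[\min\Big\{1,\frac{M}{g_n}e^{-i_s^n(\Xv,\Yv)}\Big\}\Big],\qquad
  \rcuhat(n,M)\triangleq\beta_ne^{-n\hat E},
\end{equation}
where
\begin{equation}
  \beta_n\triangleq
  \begin{cases}
    \int_{\RR}F(z)\,\phi(z;nc_1,nc_2)\,dz & h=0\\[1mm]
    \sum_{z\in\Lc_n}F(z)\,h\,\phi(z;nc_1,nc_2) & h>0.
  \end{cases}
\end{equation}
Splitting the integral and the sum at $z=\log g_n$ gives the prefactors
$\beta_n^{\mathrm{nl}}$ and $\beta_n^{\mathrm{l}}$ of \cite{Source}.

\begin{thm}\label{thm:main}
Let $(Q,W)$ be non-singular, let $s>0$, and let $\{M_n\}$ be any sequence of
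positive integers. For every $\psi\ge\Psi(h_c)$,
\begin{equation}
  \rcu(n,M_n)\le\rcuss(n,M_n)(1+o(1)), \label{eq:bound}
\end{equation}
and for every $\psi>0$,
\begin{equation}
  \lim_{n\to\infty}\frac{\rcuhat(n,M_n)}{\rcuss(n,M_n)}=1. \label{eq:limit}
\end{equation}
\end{thm}
\begin{IEEEproof}
The proof occupies Section~\ref{sec:proof}.
\end{IEEEproof}

\subsection{The Constant $\psi$ and a Counterexample}\label{sec:constant}

The statement in \cite{Source} takes $\psi=\Psi(\overline h)$, where
$\overline h$ is the span of the differences of the set
$\mathcal{I}_s\triangleq\{i_s(x,y):(x,y)\in\Ac,\,V(y)>0\}$. The published
limit is therefore always a case of \eqref{eq:limit}. The published
inequality is a case of \eqref{eq:bound} whenever $\overline h=h_c$. This
holds for the binary symmetric channel with uniform inputs. It also holds
whenever $h_c=0$, because the differences of $\mathcal{I}_s$ include $\Dc_2$.

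In the remaining cases $\overline h<h_c$. We do not claim the published
inequality there in general, since it can fail. It does remain valid when
$\rh\to0$, as in the second-order and moderate deviations regimes.

\begin{prop}\label{prop:psi}
\emph{(i)} Let $W$ be the binary symmetric channel with crossover probability
$\frac1{50}$, and let $Q=(\frac13,\frac23)$, $s=\frac12$ and
$\psi=\Psi(\overline h)$. Then $E_0'(1)>0$, and for
$M_n=\lceil e^{nR_0}\rceil$ with $0<R_0<E_0'(1)$,
\begin{equation}
  \liminf_{n\to\infty}\frac{\rcu(n,M_n)}{\rcuss(n,M_n)}
  \ge\frac{\log7}{\sqrt2}>1.37.
\end{equation}
\emph{(ii)} In the setting of Theorem~\ref{thm:main}, if $\rh\to0$, then
\eqref{eq:bound} holds for every $\psi>0$.
\end{prop}

The proposition is proved in the Appendix, and is not used in the proof of
the theorem.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We write $M=M_n$ and $R=\frac1n\log M_n$, so that $\rh$, $P^*$, $F$ and
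$c_1,c_2,c_3$ may all depend on $n$. None of them is assumed to converge.

\subsection{Proof of \eqref{eq:limit}}\label{sec:limit}

\subsubsection{Change of Measure}

Let $S\triangleq nR-i_s^n(\Xv,\Yv)$. By \eqref{eq:c}, $S$ has mean $nc_1$ and
variance $nc_2$ under $\PP^*$. By \eqref{eq:Pstar}, every function $A$ of
$(\Xv,\Yv)$ satisfies
\begin{equation}
  \EE[A]=e^{-n\hat E}\,\EE^*[e^{-\rh S}A],\qquad\text{and in particular}\qquad
  \rcuss(n,M)=e^{-n\hat E}\,\EE^*[F(S)]. \label{eq:tilt}
\end{equation}
We must therefore show that $\EE^*[F(S)]/\beta_n\to1$.

The function $\log F$ has slope $1-\rh$ to the left of $\log g_n$ and slope
$-\rh$ to the right. This gives two properties:
\begin{itemize}
  \item[(a)] $F(z')\le e^{|z-z'|}F(z)$ for all $z,z'$.
  \item[(b)] With $m\triangleq nc_1+\log g_n$, the function $F$ is
        non-decreasing on $(-\infty,m]$ and non-increasing on $[m,\infty)$,
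        and $F(m)=g_n^{-\rh}$.
\end{itemize}
Property (b) is clear if $c_1=0$. Otherwise, \eqref{eq:kkt} shows that $F$ is
constant on the side of $\log g_n$ that contains $m$. Note that
$m-nc_1=O(\log n)$.

\subsubsection{A Local Limit Estimate}

For $\delta>0$, define the triangular function
$\Lambda(z)\triangleq\max\{0,1-|z|/\delta\}$.

\begin{lem}\label{lem:local}
Fix $\kappa,b>0$ and a finite set $\Dc\subset\RR$ with a non-zero element.
Let $\delta=\spn(\Dc)$ if this is positive, and otherwise fix any $\delta>0$.
Let $Z$ be a sum of $n$ independent variables, each within $b$ of its mean.
Suppose that, for each non-zero $d\in\Dc$, at least $\kappa n$ of the
summands have two atoms at distance $|d|$, both of mass at least $\kappa$.
Then, with $\mu=\EE[Z]$ and $\sigma^2=\var[Z]$, we have $\sigma^2=\Theta(n)$
and
\begin{equation}
  \sup_{t\in\RR}\big|\EE[\Lambda(Z-t)]-\delta\,\phi(t;\mu,\sigma^2)\big|
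  =o(n^{-1/2}), \label{eq:local}
\end{equation}
uniformly over all such sums.
\end{lem}

\begin{IEEEproof}
For uniformity, it is enough to treat an arbitrary sequence of such sums with
$n\to\infty$. Write $j=\sqrt{-1}$. Let $\xi$ be a summand with two atoms as
above, and let $\xi'$ be an independent copy. Then $|\xi-\xi'|=|d|$ with
probability at least $2\kappa^2$. Hence $\var[\xi]\ge\kappa^2d^2$, and
$|\EE[e^{ju\xi}]|^2=\EE[\cos u(\xi-\xi')]\le1-2\kappa^2(1-\cos du)$. It
follows that $\kappa^3d^2n\le\sigma^2\le b^2n$, and that the characteristic
function $\chi$ of $Z-\mu$ satisfies
\begin{equation}
  |\chi(u)|\le e^{-\kappa^3n(1-\cos du)}\qquad
  \text{for all }d\in\Dc,\ u\in\RR. \label{eq:chi}
\end{equation}

The Fourier transform of $\Lambda$ is $\delta K$, where
$K(u)\triangleq\big(\frac{\sin(\delta u/2)}{\delta u/2}\big)^2$ is
integrable. By Fourier inversion, the supremum in \eqref{eq:local} is at most
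$\frac{\delta}{2\pi}J$, where
$J\triangleq\int|K(u)\chi(u)-e^{-\sigma^2u^2/2}|\,du$.

Fix a non-zero $d\in\Dc$, and cut $\RR$ into intervals of length $2\pi/|d|$
centered at the points $u_k\triangleq2\pi k/|d|$, $k\in\ZZ$. Let $H_n(k,w)$
be the value of $K\chi$ at $u_k+w/\sqrt n$ if $|w|\le\pi\sqrt n/|d|$, and
zero otherwise. Then
\begin{equation}
  \sqrt n\,J\le\int_{\RR}\big|H_n(0,w)-e^{-\sigma^2w^2/(2n)}\big|\,dw
  +\sum_{k\ne0}\int_{\RR}|H_n(k,w)|\,dw. \label{eq:J}
\end{equation}
We have $K(u)\le\min\{1,4/(\delta u)^2\}$, and
$1-\cos\theta\ge2\theta^2/\pi^2$ for $|\theta|\le\pi$. Together with
\eqref{eq:chi} and $\sigma^2=\Theta(n)$, these bound the $k$-th integrand by
$Ce^{-cw^2}/(1+k^2)$, with $C,c>0$ independent of $n$. By dominated
convergence on $\ZZ\times\RR$, it remains to check that each integrand in
\eqref{eq:J} tends to zero for fixed $w$.
\begin{itemize}
  \item Let $k=0$. By Taylor's theorem, a centered summand of variance
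        $\sigma_l^2$ has characteristic function
        $e^{-\sigma_l^2w^2/(2n)}+O(n^{-3/2})$ at $w/\sqrt n$. Multiplying
        gives $\chi(w/\sqrt n)=e^{-\sigma^2w^2/(2n)}+O(n^{-1/2})$, while
        $K(w/\sqrt n)\to1$.
  \item Let $k\ne0$. If $\cos(d'u_k)<1$ for some $d'\in\Dc$, then
        $\chi(u_k+w/\sqrt n)\to0$ by \eqref{eq:chi}. If not, the group
        generated by $\Dc$ lies in $(2\pi/u_k)\ZZ$. It is then not dense, so
        it equals $\delta\ZZ$. Hence $\delta u_k$ is a non-zero multiple of
        $2\pi$, and $K(u_k+w/\sqrt n)\to K(u_k)=0$.
\end{itemize}
Thus $\sqrt n\,J\to0$.
\end{IEEEproof}

\subsubsection{Interpolation}

If $h>0$, take $\delta=h$ and the grid $\Gc=\Lc_n$. If $h=0$, fix any
$\delta>0$ and take $\Gc=\delta\ZZ$. Set $\mu=nc_1$ and $\sigma^2=nc_2$.
Under $\PP^*$, Lemma~\ref{lem:local} applies to $S$ with $\Dc=\Dc_1$ and
$\kappa=\kappa_0$. The translates $\Lambda(\cdot-z)$, $z\in\Gc$, sum to one,
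and $\overline F\triangleq\sum_{z\in\Gc}F(z)\Lambda(\cdot-z)$ is the linear
interpolant of $F$ on $\Gc$.

\begin{lem}\label{lem:sum}
If random variables $Z=Z_n$ satisfy \eqref{eq:local} with these values of
$\delta$, $\mu$ and $\sigma^2$, then
\begin{equation}
  \EE[\overline F(Z)]=(1+o(1))B,\qquad\text{where }
  B\triangleq\sum_{z\in\Gc}F(z)\,\delta\,\phi(z;\mu,\sigma^2).
\end{equation}
\end{lem}

\begin{IEEEproof}
For $z\in\Gc$, put $p(z)=\EE[\Lambda(Z-z)]$ and
$q(z)=\delta\phi(z;\mu,\sigma^2)$. Then $\sum p=1$,
$\EE[\overline F(Z)]=\sum Fp$ and $B=\sum Fq$. Fix $L\ge2$, and let $\eta_L$
be the standard Gaussian measure of $\RR\setminus[-L,L]$.

In the window $|z-\mu|\le L\sigma$ we have $q(z)=\Omega(n^{-1/2})$, so
\eqref{eq:local} gives $p(z)=(1+o(1))q(z)$ uniformly there. Sums of $q$ are
Riemann sums of the standard Gaussian density with mesh $\delta/\sigma\to0$.
Hence the $q$-mass tends to $1-\eta_L$ inside the window and to $\eta_L$
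outside it. Since $\sum p=1$, the $p$-mass outside also tends to $\eta_L$.

For large $n$ we have $|m-\mu|\le\sigma$. If $z>\mu+2\sigma$, then (b) gives
$F\ge F(z)$ on $[\mu+\sigma,\mu+2\sigma]$. The $q$-mass of this interval
tends to $0.135\ldots>\frac18$, so $F(z)\le8B$ for large $n$. The same holds
for $z<\mu-2\sigma$. Summing inside and outside the window gives
\begin{equation}
  \sum_{z\in\Gc}F(z)\,|p(z)-q(z)|\le o(1)B+8B\,(2\eta_L+o(1)),
\end{equation}
and the lemma follows because $\eta_L\to0$ as $L\to\infty$.
\end{IEEEproof}

If $h>0$, then $\overline F(S)=F(S)$ and $B=\beta_n$, so Lemma~\ref{lem:sum}
with $Z=S$ is precisely \eqref{eq:limit}.

If $h=0$, then $\beta_n=\EE[F(N)]$, where $N$ is Gaussian with mean $\mu$ and
variance $\sigma^2$. This variable also satisfies \eqref{eq:local}, since
$\int\Lambda=\delta$ and $|\phi'|\le\sigma^{-2}$. Lemma~\ref{lem:sum} thus
gives $\EE^*[\overline F(S)]/\EE[\overline F(N)]\to1$. By (a),
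$e^{-\delta}F\le\overline F\le e^{\delta}F$, so the upper and lower limits of
$\EE^*[F(S)]/\beta_n$ lie in $[e^{-2\delta},e^{2\delta}]$. As $\delta$ is
arbitrary, \eqref{eq:limit} follows.

\subsection{Proof of \eqref{eq:bound}}

Fix $(\xv,\yv)$ of positive probability. Let $t\triangleq i_s^n(\xv,\yv)$ and
$T\triangleq i_s^n(\widetilde{\Xv},\yv)$, where
$\widetilde{\Xv}\sim\Pt^n(\cdot|\yv)$. The sequences $\overline{\xv}$ that
contribute to $\pep(\xv,\yv)$ are those in the support of $\Pt^n(\cdot|\yv)$
with $i_s^n(\overline{\xv},\yv)\ge t$. For these,
$Q^n(\overline{\xv})=\Pt^n(\overline{\xv}|\yv)e^{-i_s^n(\overline{\xv},\yv)}$,
and hence
\begin{equation}
  \pep(\xv,\yv)=\EE\big[e^{-T}\one\{T\ge t\}\big]\le e^{-t}. \label{eq:pep}
\end{equation}

Let $\Tc_n$ be the set of sequences $\yv$ in which every symbol $y$ occurs at
least $(1-n^{-1/4})nP^*(y)$ times, where $P^*(y)\ge\kappa_0$ is the output
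marginal of $P^*$. Hoeffding's inequality and the union bound give
\begin{equation}
  \PP^*[\Yv\notin\Tc_n]=O\big(e^{-2\kappa_0^2\sqrt n}\big). \label{eq:atyp}
\end{equation}
For $\yv\in\Tc_n$, we have $\var[T]=\sum_lV(y_l)\ge(1-n^{-1/4})nc_3$.
Moreover, every symbol occurs at least $\kappa_0n/2$ times once $n\ge16$.
Lemma~\ref{lem:local} therefore applies to $T$ with $\Dc=\Dc_2$, uniformly in
$\yv\in\Tc_n$. Here $\delta=h_c$ if $h_c>0$, and $\delta>0$ is arbitrary
otherwise.

A convex function lies below its chords, so for all real $z$,
\begin{equation}
  e^{-z}\one\{z\ge0\}\le\sum_{k\ge0}e^{-k\delta}\Lambda(z-k\delta).
\end{equation}
We set $z=T-t$, take expectations, and use \eqref{eq:local} with the Gaussian
density bounded by its maximum. This yields
\begin{equation}
  e^{t}\,\pep(\xv,\yv)
  \le\frac1{1-e^{-\delta}}
     \bigg(\frac{\delta}{\sqrt{2\pi\var[T]}}+o(n^{-1/2})\bigg)
  \le\frac{\Psi(\delta)+o(1)}{\sqrt{2\pi nc_3}},
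\end{equation}
uniformly in $\xv$ and $\yv\in\Tc_n$. If $h_c=0$, we let $\delta\to0$ after
$n\to\infty$. In either case, since $\Psi(h_c)\le\psi$, there are numbers
$\epsilon_n\ge0$ tending to zero such that
$M\,\pep(\Xv,\Yv)\le(1+\epsilon_n)e^S/g_n$ whenever $\Yv\in\Tc_n$.

When $\Yv\notin\Tc_n$, \eqref{eq:pep} still gives
$\min\{1,M\,\pep(\Xv,\Yv)\}\le\min\{1,e^S\}\le e^{\rh S}$. Inserting the two
bounds into \eqref{eq:tilt}, we obtain
\begin{equation}
  \rcu(n,M)\le e^{-n\hat E}
  \Big((1+\epsilon_n)\EE^*[F(S)]+\PP^*[\Yv\notin\Tc_n]\Big). \label{eq:last}
\end{equation}
Finally, take $\delta$ as in Section~\ref{sec:limit}. Properties (a) and (b),
with \eqref{eq:local} applied to $S$ at the point $m$, give
\begin{equation}
  \EE^*[F(S)]\ge e^{-\delta}g_n^{-\rh}\,\EE^*[\Lambda(S-m)]=\Omega(1/n).
\end{equation}
By \eqref{eq:atyp}, the second term in \eqref{eq:last} is thus negligible
compared with the first. This proves \eqref{eq:bound}, and with it the
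theorem.

\appendix[Proof of Proposition \ref{prop:psi}]

(i) The values of $e^{i_s}$ are $\frac73,\frac13$ at one output and
$\frac15,\frac75$ at the other. Hence $h_c=\log7$. The differences of
$\mathcal{I}_s$ include $\log7$ and $\log\frac53$, whose ratio is irrational,
so $\overline h=0$ and $\psi=1$.

Because $s=\frac12$, the distribution \eqref{eq:Pstar} with $\rh=1$ satisfies
$P^*(x|y)=\Pt(x|y)$. It follows that
$E_0'(1)=\sum_yP^*(y)D(\Pt(\cdot|y)\|Q)>0$. For the given $M_n$, we have
$\rh=1$ for large $n$, and $c_1\to R_0-E_0'(1)<0$.

By \eqref{eq:pep}, we have $\pep(\xv,\yv)\ge e^{-t}\PP[T=t]$, and also
$(M-1)\pep(\Xv,\Yv)\le1$ when $S\le0$. Draw $\widetilde{\Xv}$ from
$\Pt^n(\cdot|\Yv)$, independently of $\Xv$ given $\Yv$, and let
$\Delta\triangleq i_s^n(\widetilde{\Xv},\Yv)-i_s^n(\Xv,\Yv)$. Then
\eqref{eq:tilt} gives
\begin{equation}
  \rcu(n,M)\ge\Big(1-\frac1M\Big)e^{-n\hat E}
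  \big(\PP^*[\Delta=0]-\PP^*[S>0]\big).
\end{equation}
The last probability is exponentially small by Hoeffding's inequality. Under
$\PP^*$, the vectors $\Xv$ and $\widetilde{\Xv}$ are i.i.d.\ given $\Yv$.
Hence $\Delta$ is a sum of $n$ i.i.d.\ variables with support
$\{0,\pm\log7\}$, mean zero and variance $2c_3$. Lemma~\ref{lem:local} with
$\Dc=\{\log7\}$ gives
\begin{equation}
  \PP^*[\Delta=0]=\EE^*[\Lambda(\Delta)]=\frac{\log7+o(1)}{\sqrt{4\pi nc_3}}.
\end{equation}
On the other hand, $F\le1/g_n$, so
$\rcuss(n,M)\le e^{-n\hat E}/\sqrt{2\pi nc_3}$. Dividing the two bounds
proves (i).

(ii) Choose $a\ge0$ with $\psi e^a\ge\Psi(h_c)$, taking $a\in h\ZZ$ if $h>0$.
Replacing $\psi$ by $\psi e^a$ turns $F(z)$ into $e^{\rh a}F(z+a)$, so
\eqref{eq:bound} and \eqref{eq:tilt} give
$\rcu(n,M)\le(1+o(1))e^{\rh a}e^{-n\hat E}\EE^*[F(S+a)]$. Since
$|\phi'|\le\sigma^{-2}$, the variable $S+a$ satisfies \eqref{eq:local} with
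the same $\mu$ and $\sigma^2$ as $S$. It also lies in $\Lc_n$ if $h>0$. The
argument of Section~\ref{sec:limit} therefore shows that
$\EE^*[F(S+a)]/\beta_n\to1$. As $e^{\rh a}\to1$, the claim follows from
\eqref{eq:limit}.

\begin{thebibliography}{99}

\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor and S.~Verd\'u, ``Channel coding rate
in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56,
no.~5, 2010.

\bibitem{Source} J.~Scarlett, A.~Martinez and A.~Guill\'en i F\`abregas,
``The saddlepoint approximation: Unified random coding asymptotics for fixed
and varying rates,'' in \emph{Proc. IEEE ISIT}, 2014, arXiv:1402.3941.

\bibitem{Journal} J.~Scarlett, A.~Martinez and A.~Guill\'en i F\`abregas,
``Mismatched decoding: Error exponents, second-order rates and saddlepoint
approximations,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014,
arXiv:1303.6166.

\bibitem{Prefactor} J.~Scarlett, A.~Martinez and A.~Guill\'en i F\`abregas,
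``A derivation of the asymptotic random-coding prefactor,'' 2013,
arXiv:1306.6203.

\bibitem{Honda15} J.~Honda, ``Exact asymptotics for the random coding error
probability,'' 2015, arXiv:1506.03355.

\bibitem{Honda17} J.~Honda, ``Comprehensive analysis on exact asymptotics of
random coding error probability,'' 2017, arXiv:1707.04401.

\bibitem{FontSegura} J.~Font-Segura, A.~Martinez and A.~Guill\'en i
F\`abregas, ``Asymptotics of the random coding union bound,'' in \emph{Proc.
ISITA}, 2018.

\bibitem{Lancho} A.~Lancho, J.~\"Ostman, G.~Durisi, T.~Koch and
G.~Vazquez-Vilar, ``Saddlepoint approximations for short-packet wireless
communications,'' \emph{IEEE Trans. Wireless Commun.}, vol.~19, no.~7, 2020.

\bibitem{BahadurRao} R.~R. Bahadur and R.~Ranga Rao, ``On deviations of the
sample mean,'' \emph{Ann. Math. Statist.}, vol.~31, 1960.

\bibitem{Thesis} Y.~Polyanskiy, ``Channel coding: Non-asymptotic fundamental
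limits,'' Ph.D. dissertation, Princeton University, 2010.

\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and
Its Applications}, vol.~II, 2nd~ed. Wiley, 1971.

\bibitem{Stone} C.~Stone, ``A local limit theorem for nonlattice
multi-dimensional distribution functions,'' \emph{Ann. Math. Statist.},
vol.~36, 1965.

\bibitem{Bobkov} S.~G. Bobkov and A.~Marsiglietti, ``Local limit theorems for
smoothed Bernoulli and other convolutions,'' 2019, arXiv:1901.02984.

\bibitem{Gallager} R.~G. Gallager, \emph{Information Theory and Reliable
Communication}. Wiley, 1968.

\bibitem{AltugWagner} Y.~Altu\u{g} and A.~B. Wagner, ``Refinement of the
random coding bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, 2014,
arXiv:1312.6875.

\bibitem{Hoeffding} W.~Hoeffding, ``Probability inequalities for sums of
bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, 1963.

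\end{thebibliography}

\end{document}
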